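\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Sp}{\operatorname{sp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Link Splitting Spectral Sequence by Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Batson and Seed that a spectral sequence leads from the Khovanov homology of a link to that of the split union of its components. The proof works over any commutative ring and includes the invariance of the pages. One truncation of the chain complex handles all the Reidemeister moves, with no computation and no curved complexes. We also give brief derivations of the splitting number bound and of unlink detection.
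\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Khovanov homology \cite{Kh1} is built from the combinatorics of a link diagram, and much of what is known about its topological meaning has come through spectral sequences. Kronheimer and Mrowka used one to show that it detects the unknot \cite{KM}. Batson and Seed found another, which forgets how the components of a link are linked with each other \cite{BS}. In this paper we give a short proof of their theorem. Links are oriented and rings are commutative throughout.

\begin{theorem}[Batson--Seed]\label{main}
Let the components $K_1,\dots,K_m$ of a link $L$ carry weights $w_1,\dots,w_m$ in a ring $R$, and write $L^{(r)}$ for the union of the components of weight $r$. There is a spectral sequence whose pages $E_k(L,w)$, $k\ge 1$, are invariants of the weighted link, with
\[ E_1(L,w)\cong Kh(L;R). \]
If every nonzero difference of two weights is a unit, it converges to
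\[ Kh\Bigl(\coprod_{r\in R}L^{(r)};R\Bigr). \]
\end{theorem}

The two applications in \cite{BS} also have short proofs. The first concerns the splitting number $\Sp(L)$, the least number of crossing changes between different components that makes $L$ completely split.

\begin{theorem}[Batson--Seed]\label{split}
If $w_i-w_j$ is a unit for all $i\neq j$, then $E_k(L,w)=E_\infty(L,w)$ for every $k>\Sp(L)$.
\end{theorem}

\begin{theorem}[Batson--Seed]\label{unlink}
If $Kh(L;\F_2)$ has the same dimension in each bidegree as the Khovanov homology of the $m$-component unlink, then $L$ is that unlink.
\end{theorem}

The spectral sequence comes from adding weighted reverse edge maps to Khovanov's differential. One must show that the result squares to zero, that it does not see crossing changes between strands whose weights differ by a unit, and that it is invariant under Reidemeister moves. The first two take a few lines each once the signs are kept in an exterior algebra. The third is the main difficulty. It is needed even to identify the limit, because the components must be slid apart.

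Our approach to it is as follows. Suppose that a disc meets the diagram in a tangle isotopic to one without crossings, and grade the complex by the homological degree of that tangle. The only part of the deformed differential that raises this grading is the \emph{undeformed} differential of the tangle, whose homology lies in degree zero. Truncating at degree zero therefore erases the tangle, and the reverse edge maps inside the disc drop out. Every Reidemeister move is a composite of at most two erasures or their inverses. Apart from textbook homological algebra, Theorem~\ref{main} then needs only the invariance of ordinary Khovanov homology, in its usual local form.

\medskip
\noindent{\bf Earlier proofs.}
Batson and Seed prove invariance by cancellation, one move at a time, following the signs and weights through the cube of the third move. Later treatments work with tangles, where the deformed differential has nonzero square. Gujral and Levine develop a category of curved complexes for this purpose \cite{GL}. Gorsky and Hogancamp, in the HOMFLY--PT setting, show that Rouquier complexes have unique curved lifts \cite{GH}. Sano carries their construction over to Khovanov homology and recovers the Batson--Seed complex from it. He proves invariance first by explicit equivalences \cite{Sa1}, and then without computation, by lifting Bar-Natan's equivalences to curved dg-modules and composing them horizontally \cite{Sa2}. These papers obtain further structure, such as cobordism maps and extra operators, which we do not consider.

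Baldwin, Hedden and Lobb prove invariance for an axiomatic class of spectral sequences over $\F_2$ \cite{BHL}; see also \cite{Saltz}. They build Reidemeister maps from handle attachments, disjoint unions, and the collapse of the spectral sequence for unlink diagrams. Their argument and that of \cite{Sa2} are the closest to ours, since both deduce deformed invariance from undeformed invariance. Those arguments lift a Khovanov map or class to the deformed complex, and the truncation makes this lifting unnecessary.

The complex and the crossing change map below are those of \cite{BS}, in different notation, and the final layering argument is theirs. Checkerboard signs for this complex appear in \cite{GL}. Our treatment of the third move follows the idea in \cite{BHL} of reducing a move to a trivial diagram. Truncation is a standard operation \cite[1.2.7]{We}; our contribution is its use in Proposition~\ref{erase}.

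\medskip
\noindent{\bf Outline.}
In \S\ref{sec:const} we define the complex and the crossing change map. In \S\ref{sec:inv} we prove invariance and finish the proof of Theorem~\ref{main}. The remaining sections serve only the applications: \S\ref{sec:ss} gives a criterion for collapse, \S\ref{sec:split} proves Theorem~\ref{split}, and \S\ref{sec:unlink} proves Theorem~\ref{unlink}.

\section{The construction}\label{sec:const}

\subsection{A review of Khovanov homology}

Let $V=R[x]/(x^2)$, with $\deg 1=1$ and $\deg x=-1$, and with comultiplication
\[ \Delta(1)=1\otimes x+x\otimes 1,\qquad \Delta(x)=x\otimes x. \]
Khovanov's TQFT $\calA$ assigns to a collection $\sigma$ of circles a tensor product of copies of $V$, with one variable $x_\zeta$ for each circle $\zeta$. A saddle acts by the multiplication $\mu$ or by $\Delta$, and lowers $\deg$ by one.

Let $D$ be a diagram of $L$ in the plane. A \emph{state} is a choice of smoothing at every crossing. Put $M=\bigoplus_\sigma\calA(\sigma)$, summed over all states. Let $s_i\colon M\to M$ be the saddle map that exchanges the two smoothings of the crossing $i$, in either direction. Neither $M$ nor $s_i$ depends on which strands of $D$ are on top. We have
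\begin{equation}\label{saddles}
s_is_j=s_js_i,\qquad s_i^2=x_\zeta+x_{\zeta'}\ \text{ on }\calA(\sigma),
\end{equation}
where $\zeta$ and $\zeta'$ are the circles of $\sigma$, possibly equal, that contain the two arcs at $i$. The first identity holds because disjoint saddles commute. The second says that $\Delta\mu$ is multiplication by $x\otimes1+1\otimes x$ and that $\mu\Delta$ is multiplication by $2x$.

Let $\Lambda$ be the exterior algebra over $R$ with a generator $\theta_i$ for each crossing. We write $\theta_i$ also for left multiplication by this generator, and $\partial_i$ for contraction with its dual. These operators square to zero and anticommute in pairs, except that $\theta_i\partial_i+\partial_i\theta_i=1$. On $M\otimes\Lambda$ they commute with every $s_j$.

For a set $I$ of crossings, let $D_I$ be the state with the $1$-smoothing exactly at $I$, and let $\Lambda_I$ be the span of $\bigwedge_{i\in I}\theta_i$. Khovanov's complex is
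\[ C(D)=\bigoplus_I\calA(D_I)\otimes\Lambda_I\ \subset\ M\otimes\Lambda,
\qquad d_0=\sum_i s_i\theta_i. \]
If $D$ has $n_+$ positive and $n_-$ negative crossings, the gradings are
\[ h=|I|-n_-,\qquad q=\deg+|I|+n_+-2n_-,\qquad \ell=h-q. \]
Since $q\equiv m\pmod 2$ on $C(D)$, there is also an integer grading $g=(q-m)/2$.

\subsection{The deformed differential}

Colour the regions of $D$ as a checkerboard, with the unbounded region white. Direct each edge so that black lies on its left; these directions are unrelated to the orientation of $L$. Around a crossing $i$ the four half-edges point alternately in and out. Thus one strand has both its half-edges pointing in, and the other has both pointing out. Set
\[ c_i=(\text{weight of the outgoing strand})-(\text{weight of the incoming strand}), \]
and define
\[ \gamma_i=\theta_i+c_i\partial_i,\qquad d=\sum_i s_i\gamma_i=d_0+d_1,
\qquad d_1=\sum_i c_is_i\partial_i. \]
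As an operator on $M\otimes\Lambda$, the map $d$ does not depend on which strands are on top. It preserves $C(D)$, because each of its terms changes the state and the set $I$ at the same crossing.

\begin{proposition}
The operator $d$ squares to zero.
\end{proposition}

\begin{proof}
Distinct $\gamma_i$ anticommute and $\gamma_i^2=c_i$, so $d^2=\sum_i c_is_i^2$. By \eqref{saddles}, this acts on $\calA(\sigma)\otimes\Lambda$ as $\sum_\zeta t_\zeta x_\zeta$, where $t_\zeta$ is the sum of the $c_i$ over all the smoothing arcs on the circle $\zeta$. Each smoothing arc joins an incoming half-edge to an outgoing one. So we can travel around $\zeta$ following the directions of its edges, and the weight of the edge we are on jumps by $c_i$ whenever we pass an arc at $i$. We return to the weight we started with, so $t_\zeta=0$.
\end{proof}

The maps $d_0$ and $d_1$ have $(h,q)$-bidegrees $(1,0)$ and $(-1,-2)$. Hence $d$ raises $\ell$ by one and preserves the finite filtration $\calF^p=\bigoplus_{g\le p}C(D)_g$. The associated graded complex is $(C(D),d_0)$. We obtain a spectral sequence with $E_1=Kh(L;R)$, converging to $H(C(D),d)$. From now on $C(D)$ carries the differential $d$.

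\begin{remark}
This is the complex of \cite{BS}. Write $c_i=\eta_i(w_{\rm over}-w_{\rm under})$, where $\eta_i=1$ if the upper strand at $i$ is outgoing and $\eta_i=-1$ otherwise. An edge is outgoing at one end $i$ and incoming at the other end $j$. So $\eta_i\eta_j=1$ exactly when it is an upper strand at one end and a lower strand at the other. This is the condition defining a sign assignment in \cite{BS}.
\end{remark}

\subsection{Total homology}

\begin{proposition}\label{change}
Let $D'$ be obtained from $D$ by changing a crossing $i$ for which $c_i$ is a unit. Then there is an isomorphism of complexes $\phi\colon C(D)\to C(D')$. If $i$ is positive in $D$, then $\phi$ raises $\ell$ by $2$, and
\[ \phi(\calF^p)\subset\calF^{p-1},\qquad \phi^{-1}(\calF^p)\subset\calF^{p+2}. \]
\end{proposition}

\begin{proof}
Both complexes are subcomplexes of the same $(M\otimes\Lambda,d)$. The operator $\theta_i-c_i\partial_i$ anticommutes with every $\gamma_j$, including $\gamma_i$. So does the parity operator $\epsilon=(-1)^{|I|}$ of $\Lambda$. Therefore
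\[ \phi=\epsilon\,(\theta_i-c_i\partial_i) \]
commutes with $d$, and $\phi^2=c_i$. It leaves the state alone and adds $i$ to $I$ or removes it. Changing the crossing $i$ swaps the labels $0$ and $1$ of its smoothings, so $\phi$ exchanges $C(D)$ and $C(D')$.

If $i$ is positive in $D$, then passing to $D'$ lowers $n_+$ by one and raises $n_-$ by one. The two terms of $\phi$ thus have bidegrees $(0,-2)$ and $(-2,-4)$. Those of $\phi^{-1}=c_i^{-1}\phi$ have bidegrees $(2,4)$ and $(0,2)$.
\end{proof}

\section{Reidemeister invariance}\label{sec:inv}

Call an oriented tangle diagram $T$ in a disc $B$ \emph{trivial} if Reidemeister moves inside $B$ turn it into a diagram $O$ without crossings. Let $P$ be a crossingless diagram outside $B$ with the same endpoints as $T$. Write $CKh(P\cup T)$ for the ordinary Khovanov complex of $P\cup T$, with the gradings normalized using the signs of the crossings of $T$. We use the invariance of ordinary Khovanov homology in the following form.

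\begin{theorem}[Khovanov \cite{Kh2}, Bar-Natan \cite{BN}]\label{local}
If $T$ is trivial, the homology of $CKh(P\cup T)$ vanishes for $h\ne0$, and there are $q$-graded isomorphisms
\[ \rho_P\colon H^0\bigl(CKh(P\cup T)\bigr)\longrightarrow\calA(P\cup O). \]
They commute with the maps induced by saddles on $P$, and with multiplication by $x$ at a point of $P$.
\end{theorem}

Indeed, \cite[Theorems 1 and 3]{BN} give a graded homotopy equivalence between the formal complexes of $T$ and $O$, made of integer combinations of cobordisms in $B\times[0,1]$. Extend these cobordisms by $P\times[0,1]$ and apply $\calA$. The resulting maps commute with operations performed outside $B$.

Call two finitely filtered complexes \emph{equivalent} if they are joined by a zigzag of filtered, $\ell$-graded chain maps that are isomorphisms on $E_1$. Such maps are isomorphisms on all later pages and on total homology.

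\begin{proposition}\label{erase}
Suppose that a weighted diagram $D=E\cup T$ meets a disc $B$ in a trivial tangle $T$, and let $D'=E\cup O$. Then $C(D)$ and $C(D')$ are equivalent.
\end{proposition}

\begin{proof}
Grade $C=C(D)$ by $j=|I\cap T|-n_-(T)$. Then $d=a+b+\bar a$, where
\[ a=\sum_{i\in T}s_i\theta_i,\qquad b=\sum_{i\in E}s_i\gamma_i,\qquad
\bar a=\sum_{i\in T}c_is_i\partial_i \]
have $j$-degrees $1$, $0$ and $-1$. Comparing degrees in $d^2=0$ gives $a^2=0$ and $ab+ba=0$.

Write the generators of $\Lambda$ from $E$ to the left of those from $T$. Then
\[ (C,a)=\bigoplus_J\Lambda_J\otimes CKh(E_J\cup T), \]
where $J$ runs over sets of crossings of $E$, and the differential on each summand is multiplied by $(-1)^{|J|}$. By Theorem~\ref{local}, the homology of $(C,a)$ lies in degree $j=0$, and the maps $\rho_{E_J}$ add up to a bigraded isomorphism
\[ \rho\colon H^0(C,a)\longrightarrow\bigoplus_J\Lambda_J\otimes\calA(E_J\cup O)=C(D'). \]
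The diagrams $D$ and $D'$ have the same colouring and weights outside $B$, and so the same $c_i$ for $i\in E$. Since $\rho$ commutes with the saddles in $E$, it carries the map induced by $b$ to the differential $d'$ of $C(D')$.

Now truncate. Put
\[ Z=\ker(a\colon C^0\to C^1),\qquad S=Z\oplus\bigoplus_{j<0}C^j. \]
Each of $a$, $b$ and $\bar a$ preserves $S$: we have $aC^{-1}\subset Z$, $aZ=0$ and $bZ\subset Z$, while $\bar a$ lowers $j$. So $S$ is a subcomplex of $(C,d)$. Define $\pi\colon S\to C(D')$ to be $z\mapsto\rho[z]$ on $Z$ and zero in negative degrees. On $S$ we have $\pi a=0$, $\pi\bar a=0$ and $\pi b=d'\pi$. We thus have chain maps
\[ C(D)\xleftarrow{\ \iota\ }S\xrightarrow{\ \pi\ }C(D'), \]
where $\iota$ is the inclusion. The submodule $S$ is bigraded and both maps preserve $h$ and $q$, so they are filtered.

The associated graded differential is $d_0=a+\sum_{i\in E}s_i\theta_i$. It makes all three modules into bounded double complexes graded by $(j,|J|)$, where $j=0$ and $a=0$ on $C(D')$. By construction, $\iota$ and $\pi$ are maps of double complexes that are isomorphisms on the homology of $a$. Hence they are isomorphisms on the homology of $d_0$, which is $E_1$.
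\end{proof}

\begin{corollary}\label{inv}
Any two diagrams of a weighted link have equivalent complexes.
\end{corollary}

\begin{proof}
A Reidemeister move of type I or II erases or inserts a trivial tangle. A move of type III replaces a three-strand braid diagram $\beta$ by an isotopic one $\beta'$, with the strands oriented in any way. Put $\beta\beta^{-1}\beta'$ in its place. The tangles $\beta^{-1}\beta'$ and $\beta\beta^{-1}$ are both trivial. Erasing the first leaves $\beta$, and erasing the second leaves $\beta'$.
\end{proof}

So the pages $E_k(L,w)$, $k\geq1$, are invariants. The following computation of the limit completes the proof of Theorem~\ref{main}. Let $\lambda$ be the sum of the linking numbers of all unordered pairs of components with different weights.

\begin{theorem}\label{limit}
If every nonzero difference of two weights is a unit, there is an isomorphism
\[ H(C(D),d)\cong Kh\Bigl(\coprod_{r\in R}L^{(r)};R\Bigr) \]
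that raises $\ell$ by $2\lambda$.
\end{theorem}

\begin{proof}
Put the weights that occur in any order. Change crossings so that, wherever two different weights meet, the later one is on top. By Proposition~\ref{change} this preserves the total homology and the quantity $\ell+2\lambda$. The sublinks $L^{(r)}$ are unchanged and now lie in separate layers, so the new diagram represents their split union, for which $\lambda=0$. By Corollary~\ref{inv} we may replace it by a diagram in which they are drawn disjointly. There every $c_i$ is zero, and $d=d_0$.
\end{proof}

\begin{corollary}\label{rank}
Over any field $\F$, the dimension of $Kh(L;\F)$ in $\ell$-degree $t$ is at least that of $\bigotimes_i Kh(K_i;\F)$ in $\ell$-degree $t+2\lambda$, where $\lambda$ is the sum of all pairwise linking numbers.
\end{corollary}

\begin{proof}
Extending $\F$ changes no dimensions, so we may choose distinct weights. Now $E_\infty$ is a subquotient of $E_1$, and Theorem~\ref{limit} and the K\"unneth formula apply.
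\end{proof}

\begin{remark}
Although we do not need it, $\iota$ and $\pi$ are filtered homotopy equivalences, so the filtered homotopy type is invariant, as in \cite{BS}. The sequence $0\to Z\to C^0\to C^1\to\cdots$ is finite and exact, so $S$ is projective. For $d_0$, the cone of either map is then a bounded acyclic complex of projectives, and it has a contraction $\kappa$ of bidegree $(-1,0)$. We get $d\kappa+\kappa d=1+N$, where $N$ lowers the filtration and commutes with $d$. Thus $\kappa(1+N)^{-1}$ is a filtered contraction of the cone.
\end{remark}

\section{A property of spectral sequences}\label{sec:ss}

For a complex with a finite increasing filtration, recall that
\[ Z_r^p=\{y\in\calF^p: dy\in\calF^{p-r}\},\qquad
E_r^p=Z_r^p\big/\bigl(Z_{r-1}^{p-1}+dZ_{r-1}^{p+r-1}\bigr). \]
The following standard criterion replaces the comparison of filtrations in \cite{BS}.

\begin{lemma}\label{collapse}
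Let $k\ge0$. The differentials on $E_r$ vanish for all $r>k$ if and only if, for every $p$, each boundary in $\calF^p$ is the boundary of an element of $\calF^{p+k}$.
\end{lemma}

\begin{proof}
Assume the condition on boundaries, and let $y\in Z_r^p$ with $r>k$. Then $dy=dy'$ for some $y'\in\calF^{p-1}$. This $y'$ lies in $Z_{r-1}^{p-1}$, so the class of $y$ is represented by the cycle $y-y'$, and its differential vanishes.

Conversely, assume that the differentials vanish. Let $dy\in\calF^p$, with $y\in\calF^{p+r}$ and $r>k$. Since $E_r=E_\infty$, the class of $y$ in $E_r^{p+r}$ is represented by a cycle. So $y$ is the sum of a cycle and some $y'\in\calF^{p+r-1}$, and $dy'=dy$. Repeat until $r=k$.
\end{proof}

\section{The splitting number}\label{sec:split}

\begin{proof}[Proof of Theorem~\ref{split}]
We show by induction on $\Sp(L)$ that the differentials on $E_r(L,w)$ vanish for $r>\Sp(L)$. If $\Sp(L)=0$, there is a diagram with $d=d_0$, and the claim is clear.

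If $\Sp(L)=k+1$, choose a diagram $D$ in which one crossing change between different components gives a diagram $D'$ of a link with splitting number $k$. Whatever the sign of the crossing, Proposition~\ref{change} gives an isomorphism $\phi\colon C(D)\to C(D')$ and an integer $t$ such that
\[ \phi(\calF^p)\subset\calF^{p+t},\qquad \phi^{-1}(\calF^p)\subset\calF^{p+1-t}. \]
Let $z\in\calF^pC(D)$ be a boundary. By induction and Lemma~\ref{collapse}, $\phi z=dy$ for some $y\in\calF^{p+t+k}$. Then $z=d(\phi^{-1}y)$ with $\phi^{-1}y\in\calF^{p+k+1}$, and the lemma completes the induction.
\end{proof}

\section{Detecting unlinks}\label{sec:unlink}

We follow the strategy of \cite{BS}. Let $\F$ be a field of characteristic $2$ with at least $m$ elements, and give the components distinct weights in $\F$.

\subsection{The Khovanov module}

For a point $p$ on an edge of $D$, let $X_p$ be multiplication by the variable of the circle through $p$. It lowers $g$ by one and commutes with $d_0$ and $d_1$. If $p$ and $p'$ lie on opposite half-edges at a crossing $i$, then \eqref{saddles} gives
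\[ d(s_i\partial_i)+(s_i\partial_i)d=s_i^2=X_p+X_{p'}, \]
and the same holds with $d_0$ in place of $d$. So on homology $X_p$ depends only on the component containing $p$. This makes $Kh(L;\F_2)$ and $H(C(D),d)$ modules over
\[ A_m=\F_2[X_1,\dots,X_m]/(X_1^2,\dots,X_m^2). \]
The map $\phi$ commutes with every $X_p$, and $\iota$ and $\pi$ commute with $X_p$ for $p$ outside $B$. In Corollary~\ref{inv} every component has a point outside $B$. Hence the isomorphism of Theorem~\ref{limit} is $A_m$-linear.

\subsection{Proof of Theorem~\ref{unlink}}

As in \cite{BS}, we use two results from Floer theory.
\begin{enumerate}
\item A knot $K$ with $\dim Kh(K;\F_2)=2$ is the unknot. This is the theorem of Kronheimer and Mrowka \cite{KM}, combined with the fact that over $\F_2$ the unreduced homology has twice the dimension of the reduced homology \cite{Sh}.
\item An $m$-component link with $Kh(L;\F_2)\cong A_m$ as an $A_m$-module is the unlink. This is the theorem of Hedden and Ni \cite{HN}.
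\end{enumerate}

By hypothesis, $Kh(L;\F_2)$ has dimension $2^m$ and is supported in $-m\le g\le0$. The Khovanov homology of a knot has Euler characteristic $2$, and so has dimension at least $2$. Corollary~\ref{rank} and (1) therefore show that each $K_i$ is an unknot. By Theorem~\ref{limit}, the total homology $H=H(C(D),d)$ is isomorphic to $A_m\otimes\F$ as a module. In particular, $X=X_1\cdots X_m$ acts nontrivially on $H$.

Counting dimensions gives $E_1=E_\infty$, so $\calF^0H=H$ and $\calF^{-m-1}H=0$. Since $X$ lowers the filtration by $m$, it factors through a nonzero map
\[ E_\infty^0=H/\calF^{-1}H\longrightarrow\calF^{-m}H=E_\infty^{-m}. \]
Thus $X$ is nonzero on $E_1=Kh(L;\F_2)\otimes\F$, and we may choose $v\in Kh(L;\F_2)$ with $Xv\ne0$. Every nonzero ideal of $A_m$ contains $X$, so the annihilator of $v$ is zero. Then $A_mv$ is free of dimension $2^m$, and it is all of $Kh(L;\F_2)$. By (2), $L$ is the unlink. \qed

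\end{document}
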